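\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Worst Case Stability in Voting over Separable Issues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A platform is a $\beta$-plurality point if no alternative brings a strict majority of the voters to less than $\beta$ times their current distance from their ideal points. How large a $\beta$ can be guaranteed at every profile?

We study this question for $d$ issues and the Manhattan distance. For $d\leq 2$ the answer is known to be $1$. We settle the next two cases: the optimal guarantee is exactly $\frac{2}{3}$ for $d=3$ and for $d=4$. For any number of issues a linear program guarantees $\frac{5}{9}$, improving the general metric bound $\sqrt{2}-1$. The value $\frac{2}{3}$ does not persist: the guarantee is at most $\frac{23}{35}$ with seven issues, and its limit is at most $4\sqrt{2}-5\simeq 0.657$. We do not determine the exact value for $d\geq 5$.

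In proportionally fair clustering, the lower bound $1.4$ of Micha and Shah rises to $\frac{5+4\sqrt{2}}{7}\simeq 1.522$ for the Manhattan norm and to $\frac{3}{2}$ for the sup norm.

\medskip
\noindent Keywords: \textit{worst case, spatial voting, plurality point, Manhattan distance, proportional clustering}
\end{abstract}

\section{Platforms and objections}

A committee must take a position on each of $d$ issues. Every member has an ideal position on each of them, and her dissatisfaction with a platform is the sum, over the issues, of its distance from her ideal. With one or two issues the committee has a good answer: take the median on each issue, and no majority will agree on a change. With three issues there may be no such platform.

If some majority will always want a change, we can still try to limit how much it wants it. Call a counterproposal a \textit{$\beta$-objection} if it brings the dissatisfaction of each member of a strict majority below $\beta$ times its present level. A platform facing no such objection is a \textit{$\beta$-plurality point}. The \textit{guarantee} $\beta(d)$ is the largest $\beta$ for which one exists, whatever the number of voters and their ideal points.

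The notion is due to Aronov, de Berg, Gudmundsson and Horton (\cite{ABGH}), who found the guarantee of the Euclidean plane. Filtser and Filtser (\cite{FF}) posed the problem for general metric spaces. For the Manhattan distance, as far as we know, no exact value was available beyond two issues.

\paragraph{\textit{Example: five voters, three issues}}

Two voters have the ideal point $(0,0,0)$. The other three have
\[
(0,1,1),\qquad (1,0,1),\qquad (1,1,0).
\]
Voting issue by issue selects $(0,0,0)$. This leaves each of the last three voters at distance $2$, and they can halve it by moving to $(1,1,1)$. So the median is not a $\beta$-plurality point for any $\beta>\frac{1}{2}$.

The compromise $(\frac{1}{2},\frac{1}{2},\frac{1}{2})$ does better. Everyone is at distance $\frac{3}{2}$ from it. Any majority contains two voters whose ideal points are $2$ apart, so any counterproposal leaves one of them at distance at least $1$. The compromise is therefore a $\frac{2}{3}$-plurality point.

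No platform does better at this profile (Theorem 1). And no profile with three or four issues is harder, however many voters it has (Theorem 2).

\paragraph{The punchline}

The guarantee falls from $1$ to $\frac{2}{3}$ when the third issue appears, and the fourth costs nothing. By the seventh it has fallen again, but it never goes below $\frac{5}{9}$. For $d\geq 5$ our results are bounds only: we fall short of the exact value there.

\subsection{Contents of the paper}

Section 2 reviews the literature. Section 3 defines the guarantee and gives two tools, valid for any norm. Lemma 1 says when two voters can improve together. Lemma 2 assigns a radius to each voter so that no majority can get strictly inside its radii.

Section 4 has the negative result. Theorem 1 extends the example to a family of profiles in which a unanimous bloc, one vote short of a majority, faces a scattered group with a bare majority. Every platform is open to an objection, either from the bloc and one defector or from the whole scattered group.

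Section 5 has the positive results. Theorem 2 matches the bound of Theorem 1 for three and four issues. Theorem 3 gives the guarantee $\frac{5}{9}$ in every dimension, by choosing the platform and the radii together.

Section 6 turns to clustering, and section 7 lists open questions. The two proofs for section 6 are in the Appendix, section 8.

\section{Related literature}

Majority equilibria are rare in Euclidean models with several issues (\cite{Pl}). The Manhattan plane is a classic exception (\cite{RT}, \cite{WT}). That issue-by-issue voting can frustrate a majority on most issues is Anscombe's paradox (\cite{An}), and the profile of our example is of this familiar kind. What we must show in addition is that \textit{every} platform, compromises included, faces a strong objection.

Aronov et al.\ (\cite{ABGH}) prove that the Euclidean guarantee is $\frac{\sqrt{3}}{2}$ in the plane and at least $\frac{1}{\sqrt{d}}$ in dimension $d$. Filtser and Filtser (\cite{FF}) obtain $0.557$ in every Euclidean space and $\sqrt{2}-1$ in every metric space. They also give a metric space where nothing above $\frac{1}{2}$ is possible. By Theorem 3 no Manhattan space is that bad.

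Proportionally fair clustering (\cite{CFLM}) asks the same question with several winners; the connection is developed in \cite{KP}. Chen et al.\ (\cite{CFLM}) achieve the factor $1+\sqrt{2}$ in any metric space. When the centres can be placed freely, Micha and Shah (\cite{MS}) show that no factor below $1.4$ is always achievable for the Manhattan or the sup norm. Their bound holds already in the plane, while ours use more dimensions.

Two of our ingredients are old. The program defining the radii in Lemma 2 is dual to a maximum weight fractional matching problem; the link between matchings and median location is studied in \cite{TM}. In Theorem 2 we use the fact that pairwise intersecting balls of the sup norm have a common point (\cite{AP}). We then return to the Manhattan space by the averaging projection whose norm was computed by Gr\"{u}nbaum (\cite{Gr}). All the arguments we need are given in full.

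\section{The guarantee}

The set of voters is $[n]=\{1,\cdots,n\}$ and that of issues is $[d]$. A \textit{profile} is a list $(x_i)_{i=1}^{n}$ of points in $\mathbb{R}^d$, repetitions allowed. Unless otherwise stated $\|z\|=\sum_{k=1}^{d}|z_k|$. For a vector $z$ and a set $S$ of its indices we write $z(S)=\sum_{k\in S}z_k$, and $S^c$ is the complement of $S$. A \textit{majority} is a set of more than $\frac{n}{2}$ voters.

\medskip
\noindent\textbf{Definition 1} \textit{Fix a profile and $\beta\in(0,1]$. The point $y\in\mathbb{R}^d$ is a $\beta$-objection to $p\in\mathbb{R}^d$ if there is a majority $T$ such that}
\[
\|x_i-y\|<\beta\|x_i-p\|\quad\text{for all }i\in T.
\]
\textit{The point $p$ is a $\beta$-plurality point if it has no $\beta$-objection. The guarantee $\beta(d)$ is the supremum of the numbers $\beta$ for which every profile in $\mathbb{R}^d$ has a $\beta$-plurality point.}

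\medskip
Variants of this definition treat exact ties differently. This does not affect the supremum.

The sequence $\beta(d)$ is weakly decreasing. Indeed, view a profile in $\mathbb{R}^d$ as one in $\mathbb{R}^{d+1}$ with last coordinate zero, and take a $\beta$-plurality point there. Setting its last coordinate to zero brings it weakly closer to every voter, so it is still a $\beta$-plurality point. We write $\beta(\infty)=\lim_{d\to\infty}\beta(d)$.

\medskip
\noindent\textbf{Lemma 1} \textit{Let $x,x'$ be two points of a normed space and $\beta\in(0,1]$. Suppose that $a,a'\geq 0$ satisfy}
\[
|a-a'|\leq\|x-x'\|<\beta(a+a').
\]
\textit{Then there is a point $y$ such that $\|x-y\|<\beta a$ and $\|x'-y\|<\beta a'$.}

\medskip
\noindent\textbf{Proof.} The assumption gives $|a-a'|<a+a'$, so $a$ and $a'$ are positive. Take $y=\frac{a'x+ax'}{a+a'}$. Then $\|x-y\|=\frac{a}{a+a'}\|x-x'\|<\beta a$, and similarly for $x'$. $\blacksquare$

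\medskip
When $a,a'$ are the distances from $x,x'$ to the same point, or to the same set, the left inequality of Lemma 1 holds automatically.

Given a profile, call a vector $r\in\mathbb{R}^n_+$ \textit{compatible} if
\begin{equation}
r_i+r_j\geq\|x_i-x_j\|\quad\text{for all }i,j\in[n]. \label{comp}
\end{equation}

\noindent\textbf{Lemma 2} \textit{Let $r$ minimise $\sum_{i=1}^{n}r_i$ over the compatible vectors. Then for every $y\in\mathbb{R}^d$ at most $\frac{n}{2}$ voters satisfy $\|x_i-y\|<r_i$.}

\medskip
\noindent\textbf{Proof.} Let $T$ be the set of these voters. Their radii are positive, and by the triangle inequality (\ref{comp}) is strict when $i,j\in T$. Subtract a small $\varepsilon>0$ from each radius in $T$ and add it to each radius outside $T$. The new vector is compatible, because $r_i+r_j$ decreases only if $i,j\in T$. The sum of the radii changes by $\varepsilon(n-2|T|)$, and this cannot be negative. $\blacksquare$

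\section{Profiles with no stable platform}

Fix integers $s\geq 1$ and $d\geq 3s$, and set
\[
m=\binom{d}{s},\qquad D=\frac{d-s}{s}\geq 2,\qquad \rho(D)=\frac{D^2+D}{D^2-D+2}.
\]

\noindent\textbf{Definition 2} \textit{The profile $\pi(d,s)$ has $2m-1$ voters. The bloc consists of $m-1$ voters with ideal point $0$. The scattered group has one voter for each set $S\subset[d]$ of size $s$; her ideal point $x_S$ has coordinate $0$ on $S$ and $1$ on $S^c$.}

\medskip
The example of section 1 is $\pi(3,1)$. We use only two kinds of majorities: the bloc with any one scattered voter, and the whole scattered group.

\medskip
\noindent\textbf{Theorem 1} \textit{If $\frac{1}{\rho(D)}<\beta\leq 1$, the profile $\pi(d,s)$ has no $\beta$-plurality point. In particular}
\[
\beta(3)\leq\frac{2}{3},\qquad \beta(7)\leq\frac{23}{35},\qquad \beta(\infty)\leq 4\sqrt{2}-5.
\]

It is not enough to look at symmetric platforms. A platform could try to split the scattered group by favouring a few of its members. The objection in Case 2 below is tilted so that it keeps the support of those members.

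\medskip
\noindent\textbf{Proof.} Fix a platform $p$. Truncating its coordinates to $[0,1]$ brings it weakly closer to every voter, so an objection to the truncated platform is an objection to $p$. We may therefore assume $p\in[0,1]^d$.

Let $S^{\ast}$ be a set of $s$ issues with the largest coordinates of $p$, and let $M=\frac{1}{s}p(S^{\ast})$. The number $M_0=\frac{D(D-1)}{D^2-D+2}$ satisfies
\begin{equation}
1+\frac{2M_0}{D}=D-(D-1)M_0=\rho(D). \label{M0}
\end{equation}

\textit{Case 1: $M\geq M_0$.} In the sum $\|p\|+\|x_{S^{\ast}}-p\|$ an issue outside $S^{\ast}$ contributes $1$, and an issue $k\in S^{\ast}$ contributes $2p_k$. Hence by (\ref{M0})
\[
\|p\|+\|x_{S^{\ast}}-p\|=s(D+2M)\geq\rho(D)\,sD=\rho(D)\|x_{S^{\ast}}\|.
\]
As $\beta\rho(D)>1$, Lemma 1 applies to the points $0$ and $x_{S^{\ast}}$. It gives a $\beta$-objection supported by the bloc and voter $S^{\ast}$.

\smallskip
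\textit{Case 2: $M\leq M_0$.} Let $h=\min_{k\in S^{\ast}}p_k$, so that $h\leq M$. Write
\[
p_k=h-q_k+e_k,\quad\text{where }q_k=\max\{h-p_k,0\},\ e_k=\max\{p_k-h,0\}.
\]
The vector $e$ vanishes outside $S^{\ast}$ and $q$ vanishes on $S^{\ast}$, so $e([d])=s(M-h)$. Consider the counterproposal $y\in[0,1]^d$ defined by $y_k=1-\beta q_k$.

Fix a scattered voter $S$ and set $\Delta=q(S^c)-q(S)$. Her distance from $y$ is
\[
\|x_S-y\|=y(S)+(d-s)-y(S^c)=s+\beta\Delta.
\]
Using $d-s=sD$ and $d-2s=s(D-1)$, her distance from $p$ is
\begin{align*}
\|x_S-p\|&=p(S)+(d-s)-p(S^c)\\
&=sD-s(D-1)h+\Delta+e(S)-e(S^c)\\
&\geq s\big(D-(D-1)h-(M-h)\big)+\Delta\\
&\geq s\big(D-(D-1)M\big)+\Delta\\
&\geq s\rho(D)+\Delta.
\end{align*}
The second inequality uses $D\geq 2$ and $M\geq h$, and the third uses (\ref{M0}). Thus $\beta\|x_S-p\|>s+\beta\Delta=\|x_S-y\|$ for every $S$, and $y$ is a $\beta$-objection supported by the scattered group.

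\smallskip
For the numerical bounds, $(d,s)=(3,1)$ gives $\rho(2)=\frac{3}{2}$, and $(d,s)=(7,2)$ gives $\rho(\frac{5}{2})=\frac{35}{23}$. Finally $D$ can be any rational number at least $2$, and
\[
\rho(1+\sqrt{2})=\frac{5+4\sqrt{2}}{7}=\frac{1}{4\sqrt{2}-5}.\qquad\blacksquare
\]

\noindent\textit{Remark.} At $\pi(d,1)$ the issue-by-issue median is $0$, and the point $(1,\cdots,1)$ divides the distance of every scattered voter by $d-1$. So the median offers no positive guarantee independent of $d$.

\section{Platforms with a high guarantee}

\subsection{Three and four issues}

\noindent\textbf{Theorem 2} \textit{For $d\leq 4$ every profile has a $\frac{2}{3}$-plurality point. Consequently}
\[
\beta(3)=\beta(4)=\frac{2}{3}.
\]

\noindent\textbf{Proof.} Take the radii $r$ of Lemma 2, and let $\Sigma=\{-1,1\}^d$. Recall that $\|z\|=\max_{\sigma\in\Sigma}\sigma\cdot z$. For a fixed $\sigma\in\Sigma$, property (\ref{comp}) implies that the $n$ intervals
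\[
[\sigma\cdot x_i-r_i,\ \sigma\cdot x_i+r_i]
\]
intersect pairwise. They have therefore a common point $t_\sigma$. We choose the platform
\[
p=\frac{1}{2^d}\sum_{\sigma\in\Sigma}t_\sigma\,\sigma.
\]
Every $z\in\mathbb{R}^d$ satisfies $z=2^{-d}\sum_{\sigma}(\sigma\cdot z)\sigma$. So for each voter $i$ and each $\tau\in\Sigma$
\[
\tau\cdot(p-x_i)=\frac{1}{2^d}\sum_{\sigma\in\Sigma}(t_\sigma-\sigma\cdot x_i)(\sigma\cdot\tau)\leq\lambda_d\,r_i,
\]
where $\lambda_d=2^{-d}\sum_{\sigma}|\sigma\cdot\tau|$ does not depend on $\tau$. Counting sign vectors gives
\[
\lambda_1=\lambda_2=1,\qquad \lambda_3=\frac{2\cdot 3+6\cdot 1}{8}=\frac{3}{2},\qquad \lambda_4=\frac{2\cdot 4+8\cdot 2}{16}=\frac{3}{2}.
\]
Maximising over $\tau$ we get $\frac{2}{3}\|x_i-p\|\leq r_i$ for all $i$. By Lemma 2 there is no $\frac{2}{3}$-objection to $p$. The matching upper bound $\beta(4)\leq\beta(3)\leq\frac{2}{3}$ comes from Theorem 1. $\blacksquare$

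\medskip
The same proof recovers $\beta(1)=\beta(2)=1$.

\subsection{Any number of issues}

The factor $\lambda_d$ grows without bound, so for large $d$ we need another argument. We let the radii depend on the platform. Given $\beta$, consider the following program in the variables $p\in\mathbb{R}^d$ and $r\in\mathbb{R}^n$:
\begin{equation}
\text{minimise }\sum_{i=1}^{n}r_i\quad\text{subject to (\ref{comp}) and }\ r_i\geq\beta\|x_i-p\|\text{ for all }i. \label{prog}
\end{equation}
It is feasible, and a bound on the objective bounds both $r$ and $p$, so it has an optimal solution. With one extra variable for each term $|x_{ik}-p_k|$ it becomes a linear program of polynomial size.

\medskip
\noindent\textbf{Theorem 3} \textit{Take $\beta=\frac{5}{9}$. For any $d$ and any profile, the platform $p$ of an optimal solution of (\ref{prog}) is a $\frac{5}{9}$-plurality point. Consequently}
\[
\frac{5}{9}\leq\beta(\infty)\leq 4\sqrt{2}-5.
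\]

We first describe what an objection to $p$ would imply. This part does not depend on the norm or on the value of $\beta$.

\medskip
\noindent\textbf{Lemma 3} \textit{Let $(p,r)$ be optimal in (\ref{prog}) and let $y$ be a $\beta$-objection to $p$. Then there are two probability distributions $\mu,\nu$ on $[n]$ such that:}

\smallskip
\noindent $i)$ \textit{$p$ minimises $z\mapsto\sum_{i}(\mu_i+\nu_i)\|x_i-z\|$ over $\mathbb{R}^d$;}

\noindent $ii)$ \textit{$\|x_i-y\|<\beta\|x_i-p\|$ for all $i$ in the support of $\mu$;}

\noindent $iii)$ \textit{$\|x_i-x_j\|\leq\beta(\|x_i-p\|+\|x_j-p\|)$ for all $i,j$ in the support of $\mu+\nu$.}

\medskip
\noindent\textbf{Proof.} The constraints (\ref{comp}) with $i=j$ are redundant and we omit them. The program is convex, and strictly feasible for large radii, so it has Lagrange multipliers. Call them $w_{ij}=w_{ji}\geq 0$ for the constraint of the pair $\{i,j\}$, and $a_i\geq 0$ for the constraint $r_i\geq\beta\|x_i-p\|$. Set $w_{ii}=0$.

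The pair $(p,r)$ minimises the Lagrangian over $\mathbb{R}^d\times\mathbb{R}^n$. Therefore $p$ minimises $z\mapsto\sum_i a_i\|x_i-z\|$, and the coefficient of each $r_i$ vanishes:
\begin{equation}
a_i+\sum_{j=1}^{n}w_{ij}=1\quad\text{for all }i. \label{bal}
\end{equation}

Let $T$ be a majority supporting $y$. For $i\in T$ we have $\|x_i-y\|<r_i$. So (\ref{comp}) is strict for $i,j\in T$, and $w_{ij}=0$ by complementary slackness. With (\ref{bal}) this gives
\[
|T|-a(T)=\sum_{i\in T}\sum_{j\in T^c}w_{ij}\leq|T^c|-a(T^c).
\]
Hence $a(T)>a(T^c)$, and in particular $a\neq 0$.

Put $\alpha=a/a([n])$, so that $\alpha(T)>\frac{1}{2}$. Let $\mu$ be $\alpha$ conditioned on $T$, and $\nu=2\alpha-\mu$. Then $\nu$ is a probability distribution, and statements $i)$ and $ii)$ hold. If $a_i>0$, complementary slackness gives $r_i=\beta\|x_i-p\|$. So statement $iii)$ follows from (\ref{comp}). $\blacksquare$

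\medskip
\noindent\textbf{Lemma 4} \textit{If $f,g\geq 0$ and $f+g\leq 1$, then}
\[
\min\{f,1-f\}+g(1-g)+2(f+g-2fg)\geq\frac{5}{3}(f+g).
\]

\noindent\textbf{Proof.} The left side minus the right side is
\[
\min\{f,1-f\}+\frac{f}{3}+\frac{4g}{3}-g^2-4fg.
\]
It is concave in $g$, so it is enough to check $g=0$ and $g=1-f$. At $g=0$ it is clearly nonnegative. At $g=1-f$ it equals
\[
\min\{f,1-f\}+3f^2-3f+\frac{1}{3}=3\min\Big\{\Big(f-\frac{1}{3}\Big)^2,\Big(f-\frac{2}{3}\Big)^2\Big\}\geq 0.\qquad\blacksquare
\]

\noindent\textbf{Proof of Theorem 3.} Suppose that $y$ is a $\beta$-objection to $p$, and take $\mu,\nu$ from Lemma 3.

\smallskip
\textit{Step 1: distances as integrals.} Consider the open half-spaces
\[
H=\{z\in\mathbb{R}^d:\ \epsilon(z_k-p_k)>t\},\qquad k\in[d],\ \epsilon\in\{-1,1\},\ t>0.
\]
We write $\int$ for summation over $k,\epsilon$ and integration over $t$. None of these half-spaces contains $p$. For all $z,z'$ we have
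\begin{equation}
\|z-z'\|=\int|\mathbf{1}_H(z)-\mathbf{1}_H(z')|. \label{cut}
\end{equation}
Let $f=f(H)$ and $g=g(H)$ be the weights that $\mu$ and $\nu$ give to the voters with ideal point in $H$. Both vanish for large $t$.

We claim that $f+g\leq 1$ for every $H$. Otherwise move $p$ slightly in direction $\epsilon$ along issue $k$. It gets closer, at unit rate, to voters holding more than half of the total weight $\mu+\nu$, and moves away from the others at most at unit rate. This contradicts statement $i)$.

\smallskip
\textit{Step 2: three averages.} Average statement $ii)$ over $i$ drawn from $\mu$. A half-space separates $x_i$ from $p$ with probability $f$, and separates $x_i$ from $y$ with probability $f$ or $1-f$. By (\ref{cut})
\begin{equation}
\int\min\{f,1-f\}<\beta\int f. \label{A}
\end{equation}
Average statement $iii)$ over $i,j$ drawn independently from $\nu$, and divide by two:
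\begin{equation}
\int g(1-g)\leq\beta\int g. \label{B}
\end{equation}
Average it again, with $i$ drawn from $\mu$ and $j$ independently from $\nu$:
\begin{equation}
\int(f+g-2fg)\leq\beta\int(f+g). \label{C}
\end{equation}

\textit{Step 3.} Add (\ref{A}), (\ref{B}) and twice (\ref{C}). As $3\beta=\frac{5}{3}$, we obtain
\[
\int\Big(\min\{f,1-f\}+g(1-g)+2(f+g-2fg)\Big)<\frac{5}{3}\int(f+g).
\]
By Step 1, Lemma 4 applies to every $H$, a contradiction. The upper bound on $\beta(\infty)$ is from Theorem 1. $\blacksquare$

\section{Several winners}

Suppose now that $K$ centres are placed anywhere in $\mathbb{R}^d$, and that each of $N$ agents cares about her distance $\delta_i$ from the nearest one.

\medskip
\noindent\textbf{Definition 3} (\cite{CFLM}) \textit{For $\rho\geq 1$, a set of $K$ centres is $\rho$-proportional if there is no point $y$ such that $\rho\|x_i-y\|<\delta_i$ for at least $\frac{N}{K}$ agents.}

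\medskip
\noindent\textbf{Proposition 1} \textit{For the Manhattan norm there are instances with no $\rho$-proportional set of centres in each of the following cases:}

\smallskip
\noindent $i)$ \textit{$\rho<\frac{3}{2}$ and $d=3$;}

\noindent $ii)$ \textit{$\rho<\frac{35}{23}$ and $d=7$;}

\noindent $iii)$ \textit{$\rho<\frac{5+4\sqrt{2}}{7}$ and a suitable $d$ depending on $\rho$.}

\medskip
For the sup norm a single winner causes no difficulty: the balls of Lemma 2 have a common point, and it is a $1$-plurality point. Several winners do.

\medskip
\noindent\textbf{Proposition 2} \textit{For the sup norm in $\mathbb{R}^5$ there is an instance with $N=10$ and $K=5$ that has no $\rho$-proportional set of centres for any $\rho<\frac{3}{2}$.}

\medskip
Both are proved in section 8.

\section{Concluding comments}

The guarantee is now known for up to four issues, and beyond that it lies between $\frac{5}{9}$ and $\frac{2}{3}$. We leave three questions open.

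\begin{itemize}
\item What is $\beta(\infty)$? Our bounds are $0.555\ldots$ and $0.656\ldots$.

\item When does the guarantee first fall below $\frac{2}{3}$? By Theorems 1 and 2 this happens with five, six or seven issues.

\item With several winners, are the factors of Proposition 1 $iii)$ and Proposition 2 the best possible?
\end{itemize}

\section{Appendix}

\subsection{Proof of Proposition 1}

In each case we can pick $d,s$ as in section 4 such that $\rho<\rho(D)$. Take $m$ translated copies of $\pi(d,s)$, each in its own unit cube, with distance more than $2d$ between any two cubes. Set $K=2m-1$. Then $N=m(2m-1)$ and $\frac{N}{K}=m$.

Fix $K$ centres, and say that a centre is \textit{near} a cube if it is within distance $d$ of it. No centre is near two cubes. As $K<2m$, some cube has at most one centre near it. If there is such a centre, let $p$ be its coordinatewise projection on the cube; otherwise let $p$ be any point of the cube.

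Every agent $i$ of this copy has $\delta_i\geq\|x_i-p\|$. Indeed the projection does not increase her distance from the near centre, while all other centres are farther from her than $d$, the diameter of the cube.

Apply Theorem 1 with $\beta=\frac{1}{\rho}$. It gives a point $y$ and at least $m$ agents of this copy for whom $\rho\|x_i-y\|<\|x_i-p\|\leq\delta_i$. $\blacksquare$

\subsection{Proof of Proposition 2}

Let $c(i,j)\in\{0,1,2\}$ be the distance between $i$ and $j$ in the cycle $\mathbb{Z}_5$, and put $x_i=(c(i,k))_{k\in\mathbb{Z}_5}$. In the sup norm $\|x_i-x_j\|=c(i,j)$. Take two copies of these five agents, at distance more than $3$ from each other, and $K=5$, so that $\frac{N}{K}=2$.

Suppose that some set of five centres is $\rho$-proportional, with $\rho<\frac{3}{2}$. By Lemma 1 with $\beta=\frac{1}{\rho}$, in each copy
\begin{equation}
\delta_i+\delta_{i+1}\leq\rho<\frac{3}{2}\quad\text{for all }i\in\mathbb{Z}_5. \label{adj}
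\end{equation}
Assign each agent to a nearest centre. By (\ref{adj}) no centre serves both copies, so one copy uses at most two centres. We work in that copy.

We claim that for some $i$, agents $i$ and $i+1$ share a centre, and so do agents $i-1$ and $i+2$. As the cycle is odd, two adjacent agents share a centre, say $1$ and $2$. If $0$ and $3$ share a centre, take $i=1$. If not, by symmetry we may assume that $1,2,3$ use one centre and $0$ uses the other. If $4$ uses the first centre, take $i=2$. If she uses the second, take $i=4$.

For this $i$ the triangle inequality gives $\delta_i+\delta_{i+1}\geq 1$ and $\delta_{i-1}+\delta_{i+2}\geq 2$. Therefore
\[
(\delta_{i-1}+\delta_i)+(\delta_{i+1}+\delta_{i+2})\geq 3,
\]
which contradicts (\ref{adj}). $\blacksquare$

\end{document}
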